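\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Eventual regularity and sharp space-time decay for the\\ viscous resistive Hall-MHD equations with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the smallness assumption from Weng's space-time decay estimates for the three-dimensional Hall-MHD equations and bring them to their optimal form. The main step is to prove that every Leray--Hopf weak solution is smooth after a time which depends only on the initial energy. This was an open problem, because the energy inequality does not control the norm that is critical for the Hall term. The proof is an iteration on the energy of the high frequencies. We then consider Schwartz data of any size and weak solutions which are bounded near spatial infinity up to the regularization time, a class containing all global strong solutions. For them we prove pointwise bounds for all derivatives of the velocity, the vorticity and the magnetic field. These improve the known weighted rates by a factor $t^{-1/2}$, cover all $1\le p\le\infty$, and enlarge the range of weights for the velocity to $a<b+4-3/p$. Asymptotic profiles show that both the rates and the range are sharp.
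\end{abstract}

\section{Introduction and Main results}

We study the Cauchy problem in $\R^3$ for the incompressible viscous resistive Hall-MHD equations
\begin{equation}\label{hmhd}
\begin{cases}
\p_t u+u\cdot\nabla u+\nabla \Pi=B\cdot\nabla B+\Delta u,\\
\p_t B-\nabla\times(u\times B)+\ka\,\nabla\times((\nabla\times B)\times B)=\Delta B,\\
\dv u=\dv B=0,\qquad (u,B)|_{t=0}=(u_0,B_0).
\end{cases}
\end{equation}
Here $u$ is the velocity, $B$ the magnetic field and $\Pi$ the total pressure. The constant $\ka\ge0$ is the Hall coefficient, so $\ka=0$ gives the usual MHD equations. We write
\[
U=(u,B),\qquad \om=\nabla\times u,\qquad J=\nabla\times B,\qquad \|\cdot\|=\|\cdot\|_{L^2(\R^3)},
\]
and $D^b$ stands for the collection of all spatial derivatives of order $b$. Initial data are always real, divergence free and nonzero. A derivation of \eqref{hmhd} is given in \cite{adfl}. For weak solutions, local strong solutions and small global strong solutions, see \cite{cdl,cl}.

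For the Navier--Stokes equations, the $L^2$ decay rates go back to Schonbek \cite{s} and Wiegner \cite{wi}. Pointwise space-time bounds were obtained by Miyakawa \cite{mi}, and the sharp weighted $L^p$ bounds by Kukavica and Torres \cite{k,kt06,kt07}. The behavior as $t\to\infty$ is described in \cite{fm,gw}, and the behavior as $|x|\to\infty$ in \cite{ds,bva}. Spatial localization for MHD is studied in \cite{bvb}. For the Hall-MHD equations, Chae and Schonbek \cite{cs} proved $L^2$ decay for weak solutions, and decay of the derivatives for small strong solutions. Building on this, Weng obtained the following result.

\begin{theorem}[\cite{w1}, Theorem 1.2]\label{weng}
Let $\ka=1$, let $U_0$ belong to the Schwartz class $\cS$ and be small in $H^m$ for some $m\ge3$, and let $U$ be the global strong solution. Let $b\in\mathbb N_0$, $2\le p\le\infty$ and $\sigma_0=\frac32-\frac3{2p}+\frac{b-a}2$. Then
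\[
\||x|^aD^bu\|_{L^p}=O(t^{-\sigma_0})\quad\text{for }0\le a<b+\tfrac52,
\]
while $\||x|^aD^bB\|_{L^p}=O(t^{-\sigma_0})$ and $\||x|^aD^b\om\|_{L^p}=O(t^{-\sigma_0-1/2})$ for all $a\ge0$.
\end{theorem}

Gevrey estimates for strong solutions were added in \cite{w2}. Refined $L^2$ rates, including $\|U(t)\|=O(t^{-5/4})$ for weak solutions with localized data, can be found in \cite{bjs,js}.

There is a specific obstacle to treating large data. For the Navier--Stokes and MHD equations, the energy inequality makes a critical norm small at some time, and the solution is smooth from then on; this is Leray's argument \cite{leray}. For the Hall term the critical norm is $\|B\|_{\dot H^{3/2}}$, which lies half a derivative above the dissipation. Jung and Shin \cite{js} recently proved eventual smoothness in two space dimensions. In three dimensions they constructed weak solutions for which the combination $B+\om$ eventually gains regularity, and they recorded the eventual smoothness of Leray--Hopf solutions as unknown. Our first theorem settles this question.

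We fix the terminology. A \emph{weak solution} is a distributional solution $U\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;\dot H^1)$ which is weakly continuous in $L^2$. It is a \emph{Leray--Hopf solution} if
\begin{equation}\label{sei}
\|U(t)\|^2+2\int_s^t\|\nabla U\|^2\,dt'\le\|U(s)\|^2
\end{equation}
for $s=0$ and almost every $s>0$, and all $t\ge s$. It is a \emph{Friedrichs solution} if it is a weak limit of the Fourier truncations \eqref{trunc} below. Friedrichs solutions exist for all $U_0\in L^2$, and by including them we avoid having to pass \eqref{sei} to the limit. We call a weak solution \emph{admissible} if it is of either kind. A solution is \emph{smooth} on an interval $I$ if $U\in C(I;H^m)$ for all $m$. Strong solutions with Schwartz data are smooth as long as they exist \cite{cdl}, and global smooth solutions are Leray--Hopf solutions.

\begin{theorem}\label{eventual}
There are absolute constants $C_*,C$ with the following property. Let $U$ be an admissible weak solution with $U_0\in L^2$, and set
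\begin{equation}\label{Tstar}
T_*=C_*\big(\|U_0\|^4+(\ka\|U_0\|)^{4/3}\big).
\end{equation}
\begin{enumerate}
\item[(i)] $U$ is smooth on $[T_*,\infty)$ and analytic in $x$. More precisely, with $|D|=(-\Delta)^{1/2}$,
\begin{equation}\label{gevrey}
\big\|e^{\sqrt{t/3}\,|D|}U(t)\big\|\le C\|U_0\|\qquad(t\ge T_*).
\end{equation}
\item[(ii)] If $\|e^{t\Delta}U_0\|=O(t^{-\gamma})$ for some $0\le\gamma\le\frac54$, then for all $b\in\mathbb N_0$ and $2\le p\le\infty$,
\begin{equation}\label{temporal}
\|D^bU(t)\|_{L^p}=O\big(t^{-\gamma-\frac b2-\frac34(1-\frac2p)}\big).
\end{equation}
One can take $\gamma=\frac34$ if $U_0\in L^1$, and $\gamma=\frac54$ if $(1+|x|)U_0\in L^1$.
\end{enumerate}
\end{theorem}

For the weighted estimates we use the condition
\begin{equation}\label{H}
U\in L^\infty\big(\{|x|>R\}\times(0,T_*)\big)\quad\text{for some }R>0. \tag{H}
\end{equation}
It holds for every global strong solution, whatever its size. It also allows arbitrary singularities in a bounded region. Our main result is the following.

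\begin{theorem}\label{main}
Let $U_0\in\cS$ be of any size, and let $U$ be an admissible weak solution satisfying \eqref{H}. Then for all $b,N\in\mathbb N_0$, $x\in\R^3$ and $t\ge T_*$,
\begin{align}
|D^bu(x,t)|&\le C(1+t+|x|^2)^{-2-\frac b2},\label{pu}\\
|D^bB(x,t)|+(1+t)^{\frac12}|D^b\om(x,t)|&\le C(1+t)^{-2-\frac b2}\Big(1+\frac{|x|^2}{1+t}\Big)^{-N}.\label{pB}
\end{align}
Consequently, for $1\le p\le\infty$ and $\sigma=2-\frac3{2p}+\frac{b-a}2$,
\begin{align}
&\||x|^aD^bu\|_{L^p}=O(t^{-\sigma})\quad\text{if }0\le a<b+4-\tfrac3p,\text{ or if }p=\infty\text{ and }a=b+4,\label{wu}\\
&\||x|^aD^bB\|_{L^p}=O(t^{-\sigma}),\qquad\||x|^aD^b\om\|_{L^p}=O(t^{-\sigma-\frac12})\quad\text{for all }a\ge0.\label{wB}
\end{align}
If moreover $|B_0|+|\om_0|\le Ce^{-c|x|^2}$ for some $c>0$, there is $t_0\ge1$ such that for all $\theta<1$, all $b$ and all $t\ge T_*$,
\begin{equation}\label{gauss}
|D^bB(x,t)|+(t+t_0)^{\frac12}|D^b\om(x,t)|\le C(t+t_0)^{-2-\frac b2}\exp\Big(-\frac{\theta|x|^2}{4(t+t_0)}\Big).
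\end{equation}
For a global smooth solution the pointwise bounds hold for all $t\ge0$.
\end{theorem}

The constants here depend on the solution and on $b,N,\theta$. Since $\sigma=\sigma_0+\frac12$, each rate in Theorem \ref{weng} is improved by $t^{-1/2}$. The case $\ka=0$ gives the same improvement of the MHD estimates in \cite{w1}.

To state the optimality, let $G(x)=(4\pi)^{-3/2}e^{-|x|^2/4}$, let $\mathbb P$ be the Leray projector, and set
\begin{gather*}
\bn=\frac12\int x\times u_0\,dx,\qquad \bm=\frac12\int x\times B_0\,dx+\int_0^\infty\!\!\int u\times B\,dx\,dt,\\
K(t)=\int_0^t\!\!\int(u\otimes u-B\otimes B)\,dx\,ds,\qquad K=K(\infty),\\
\cU=\nabla G\times\bn-\mathbb P(K\nabla G),\qquad \cB=\nabla G\times\bm,\qquad \Omega=\nabla\times\cU .
\end{gather*}
For $U_0\in\cS$ the time integrals converge by Theorem \ref{eventual}. A matrix is called \emph{scalar} if it is a multiple of the identity.

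\begin{theorem}\label{sharp}
Let $U$ be an admissible weak solution with $U_0\in\cS$. Then $(1+t)^2U(\sqrt{1+t}\,\cdot\,,t)$ converges to $(\cU,\cB)$ in every $H^m$ as $t\to\infty$. If \eqref{H} holds, we also have the following.
\begin{enumerate}
\item[(i)] In the ranges of \eqref{wu} and \eqref{wB}, the quantities
\[
t^\sigma\||x|^aD^bu\|_{L^p},\qquad t^\sigma\||x|^aD^bB\|_{L^p},\qquad t^{\sigma+\frac12}\||x|^aD^b\om\|_{L^p}
\]
converge to the corresponding norms of $\cU$, $\cB$ and $\Omega$. The second limit vanishes only if $\bm=0$. The first and third vanish only if $\bn=0$ and $K$ is scalar.
\item[(ii)] If $t\ge T_*$ and $K(t)$ is not scalar, then $\||x|^aD^bu(t)\|_{L^p}=\infty$ for every $a\ge0$ outside the range in \eqref{wu}.
\item[(iii)] If $\bm\ne0$, then \eqref{gauss} is false for $\theta=1$ and $b=0$.
\end{enumerate}
There are global smooth solutions, with data of Gaussian decay, for which $\bm\ne0$ and $K$ is not scalar.
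\end{theorem}

\begin{remark}
Theorem \ref{eventual}(i) holds for any viscosity $\nu>0$ and resistivity $\eta>0$, which is the setting of \cite{js}. Put $\mu=\min\{\nu,\eta\}$ and replace $U(x,t)$ by $\mu^{-1}U(x,t/\mu)$. This leaves $\ka$ unchanged and makes both diffusion coefficients at least $1$. The proof uses the diffusion only through the lower bound leading to \eqref{tailode}, which remains true.
\end{remark}

\begin{remark}
We do not know whether every admissible solution with Schwartz data satisfies \eqref{H}. The Hall term transports energy with a flux of size $|B|^2|\nabla B|$, whose space-time integral is not controlled by the energy inequality. Condition \eqref{H} is used only in Lemma \ref{local}. Theorem \ref{eventual} and the first assertion of Theorem \ref{sharp} do not need it.
\end{remark}

The idea behind Theorem \ref{eventual} is to avoid looking for a time at which a critical norm is small. Suppose the energy above frequency $\la/2$ is small and the lower frequencies are under control. Then the energy flux through frequency $\la$ is small compared with the dissipation there. After a time of order $\la^{-2}$, the energy above $\la$ is therefore smaller by a fixed large factor, and this gives control of the next octave. The waiting times are summable over dyadic $\la$. The induction starts at a very low frequency, where the initial energy alone provides the required smallness.

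Estimates of the energy flux through a given frequency are well established; see \cite{ccfs,csh}. The closest argument we know is due to Luo \cite{luo}. He iterates high-frequency energies on time intervals of length $\la^{-2}$ to obtain continuation criteria for regular Navier--Stokes solutions. Our iteration applies to weak solutions, generates its own smallness hypothesis at each step, and uses no derivative of the high frequencies in the flux. The last point lets it handle the second order Hall term. The passage from analyticity to decay of derivatives follows \cite{ft,ot}.

In the weighted estimates we keep the strategy of \cite{kt06,w1}, which treats the local equations for $B$ and $\om$ before $u$. We use exponential weights in the manner of Davies \cite{da}, and an elementary interpolation replaces the parabolic interpolation inequality of \cite{k}. The profiles are the analogues of those in \cite{fm,gw,ds,bva}.

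Section \ref{prelim} contains some lemmas. Theorem \ref{eventual} is proved in Section \ref{sec:ev}. Sections \ref{sec:w} and \ref{sec:high} contain the proof of Theorem \ref{main}, and Section \ref{sec:sharp} that of Theorem \ref{sharp}.

\section{Preliminary}\label{prelim}

Let $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $P_\la$ be the Fourier projection onto $\{|\xi|\le\la\}$, with $P_\infty=I$. For $U=(u,B)$ and $U'=(u',B')$ put
\[
\cN(U,U')=\Big(-\mathbb P\dv(u\otimes u'-B\otimes B'),\ \nabla\times(u\times B')-\ka\nabla\times\dv(B\otimes B')\Big).
\]
Since $J\times B=\dv(B\otimes B)-\frac12\nabla|B|^2$, system \eqref{hmhd} reads $\p_tU-\Delta U=\cN(U,U)$. We have
\begin{equation}\label{Nbound}
|\widehat{\cN(U,U')}(\xi)|\le C(|\xi|+\ka|\xi|^2)\,(|\hat U|*|\hat U'|)(\xi)\le C(|\xi|+\ka|\xi|^2)\|U\|\|U'\|,
\end{equation}
and the usual cancellation
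\begin{equation}\label{cancel}
\langle\cN(V,V),V\rangle=0\quad\text{for divergence free }V\in\textstyle\bigcap_mH^m .
\end{equation}
By \eqref{Nbound}, every weak solution has $\cN(U,U)\in L^\infty(0,\infty;H^{-4})$ and satisfies
\begin{equation}\label{duhamel}
\hat U(\xi,t)=e^{-t|\xi|^2}\hat U_0(\xi)+\int_0^te^{-(t-s)|\xi|^2}\widehat{\cN(U,U)}(\xi,s)\,ds .
\end{equation}

The Friedrichs approximations are the solutions of
\begin{equation}\label{trunc}
\p_tU^n-\Delta U^n=P_n\cN(U^n,U^n),\qquad U^n=P_nU^n,\qquad U^n(0)=P_nU_0 .
\end{equation}
This is an ordinary differential equation in $P_nL^2$, and \eqref{cancel} gives the energy equality and global existence. Moreover $\p_tU^n$ is bounded in $L^\infty H^{-4}$. By the Aubin--Lions lemma, a subsequence converges weakly in $L^2$ for every $t$, and strongly in $L^2_{\rm loc}$ of space-time, to a weak solution. These limits are the Friedrichs solutions. They satisfy $\|U(t)\|\le\|U_0\|$.

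If $f$ is divergence free and $(1+|x|)f\in L^1$, then $\hat f\in C^1$ and $\xi\cdot\hat f=0$. Hence $\hat f(0)=0$ and $\nabla\hat f(0)$ is antisymmetric, so that
\begin{equation}\label{moment}
|\hat f(\xi)|\le C|\xi|,\qquad \hat f(\xi)=i\xi\times\frac12\int x\times f\,dx+o(|\xi|)\quad(\xi\to0).
\end{equation}

The first lemma bounds the energy flux through frequency $\la$.

\begin{lemma}\label{flux}
Let $V\in L^2$ be a real divergence free pair. Put $h(r)=\|(I-P_r)V\|$ and
\begin{equation}\label{Q}
Q(\la)=\int_{|\xi|\le\la}|\hat V(\xi)|\,h\big(\max\{\la-|\xi|,\la/2\}\big)\,d\xi .
\end{equation}
Then for $\la\ge1$,
\[
|\langle\cN(V,V),P_\la V\rangle|\le C(1+\ka)\la^2h(\la)Q(\la).
\]
\end{lemma}

\begin{proof}
Write $v=P_\la V$ and $w=V-v$. By \eqref{cancel}, the term $\cN(v,v)$ does not contribute. By \eqref{Nbound},
\[
|\langle\cN(w,w),v\rangle|\le C(1+\ka)\la^2\|\hat v\|_{L^1}h(\la)^2,
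\]
and $\|\hat v\|_{L^1}h(\la)\le Q(\la)$ because $h$ is nonincreasing. The two mixed terms are bounded by
\[
C(1+\ka)\la^2\iint|\hat v(\xi)|\,|\hat v(\eta)|\,|\hat w(\xi-\eta)|\,d\eta\,d\xi .
\]
Since $|\hat w|$ is even, the integrand is symmetric, and at the cost of a factor $2$ we may assume $|\xi|\le|\eta|$. On its support $|\xi-\eta|>\la$, which forces $|\eta|>\la-|\xi|$ and $|\eta|>\la/2$. The Cauchy--Schwarz inequality in $\eta$ now bounds the double integral by $Ch(\la)Q(\la)$.
\end{proof}

The next lemma is the Fourier splitting argument of \cite{s,wi}. We include the proof because we need the dependence of the constant.

\begin{lemma}\label{split}
Let $U$ be a weak solution which is smooth on $[T,\infty)$, and let $0\le\gamma\le\frac54$. Suppose that $\|U(t)\|\le A$ and $\|e^{t\Delta}U_0\|\le A(1+t)^{-\gamma}$ for all $t\ge0$. Then $\|U(t)\|\le CA(1+t)^{-\gamma}$, where $C$ depends only on $\ka$, $\gamma$ and upper bounds for $A$ and $T$.
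\end{lemma}

\begin{proof}
Let $E=\|U\|^2/A^2\le1$, $\tau=1+t$ and $r^2=2/\tau$. For $t\ge T$, the energy equality, \eqref{duhamel} and \eqref{Nbound} give
\[
E'+\frac4\tau E\le\frac4\tau\,\frac{\|P_rU\|^2}{A^2}\le\frac C\tau\Big[\tau^{-2\gamma}+\tau^{-5/2}\Big(\int_0^tE\Big)^2\Big].
\]
Multiplying by $\tau^4$ and integrating from $T$, we get
\[
E(t)\le C\tau^{-2\gamma}+C\tau^{-5/2}\Big(\int_0^tE\Big)^2 .
\]
This is trivially true for $t\le T$ as well. Thus a bound $E\le C\tau^{-\beta}$ with $0\le\beta<1$ improves to one with exponent $\min\{2\gamma,2\beta+\frac12\}$. A bound with $\beta>1$ improves to one with exponent $2\gamma$. Starting from $\beta=0$, we reach $2\gamma$ in at most three steps.
\end{proof}

The last lemma recovers the decay of a field from that of its curl.

\begin{lemma}\label{biot}
Let $k\ge1$ and $b\ge0$ be integers. There is a continuous seminorm $q$ on $\cS$ such that, if $f\in\cS$ and $\hat f(\xi)=O(|\xi|^k)$ as $\xi\to0$, then $v=\nabla\times(-\Delta)^{-1}f$ satisfies
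\[
|D^bv(x)|\le q(f)\langle x\rangle^{-k-b-2}.
\]
\end{lemma}

\begin{proof}
Let $d=k+b+2$. By Taylor's formula, for a suitable seminorm $q$,
\[
|\p_\xi^\beta\widehat{D^bv}(\xi)|\le q(f)|\xi|^{d-3-|\beta|}\langle\xi\rangle^{-d-1}\qquad(|\beta|\le d+1).
\]
Take a smooth dyadic partition of unity in $\xi$. Integration by parts shows that the piece with $|\xi|\sim2^j$ contributes to $|D^bv(x)|$ at most
\[
Cq(f)\,2^{jd}(1+2^j)^{-d-1}(1+2^j|x|)^{-d-1}.
\]
The sum over $j\in\mathbb Z$ is at most $Cq(f)\min\{1,|x|^{-d}\}$.
\end{proof}

\section{Eventual regularity and temporal decay}\label{sec:ev}

We treat Leray--Hopf solutions and Friedrichs approximations together. Say that $U$ is \emph{dissipative} on a compact interval $I$ if it has the following properties.
\begin{itemize}
\item $U\in L^\infty(I;L^2)\cap L^2(I;H^1)$ is real, divergence free and weakly continuous in $L^2$.
\item For some $n\in(0,\infty]$ we have $U=P_nU$ and $\p_tU-\Delta U=P_n\cN(U,U)$.
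\item $\frac d{dt}\|U\|^2+2\|\nabla U\|^2\le0$ in the sense of distributions.
\end{itemize}
Leray--Hopf solutions, smooth solutions and the solutions of \eqref{trunc} are all dissipative. Let $h(\la,t)=\|(I-P_\la)U(t)\|$, and let $Q(\la,t)$ be given by \eqref{Q} with $V=U(t)$. Throughout this section $C$ is independent of $n$, $\ka$ and $U$, unless we say otherwise.

\begin{lemma}\label{tail}
If $U$ is dissipative on $[s,t]$ and $\la\ge1$, then
\begin{equation}\label{tailint}
h(\la,t)^2\le e^{-\la^2(t-s)}\sup_{s\le t'\le t}h(\la,t')^2+C(1+\ka)^2\la^2\int_s^te^{-\la^2(t-t')}Q(\la,t')^2\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
For $\la\ge n$ the left side is zero, so let $\la<n$. By \eqref{Nbound}, $v=P_\la U$ is Lipschitz in time with values in $L^2$, and
\[
\frac d{dt}\|v\|^2+2\|\nabla v\|^2=2\langle\cN(U,U),v\rangle .
\]
Subtract this from the energy inequality, and use $\|\nabla(U-v)\|\ge\la h$ and Lemma \ref{flux}. In the sense of distributions,
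\begin{equation}\label{tailode}
\frac d{dt}h^2+2\la^2h^2\le C(1+\ka)\la^2hQ\le\la^2h^2+C(1+\ka)^2\la^2Q^2 .
\end{equation}
The functions $h(\la,\cdot)$ and $Q(\la,\cdot)$ are bounded. Therefore
\[
e^{\la^2t'}h(\la,t')^2-C(1+\ka)^2\la^2\int_s^{t'}e^{\la^2t''}Q(\la,t'')^2\,dt''
\]
agrees, outside a null set of times $t'$, with a nonincreasing function. Compare its values at two times outside this null set, and let them tend to $s$ and to $t$ respectively. By weak continuity, $h(\la,\cdot)$ is lower semicontinuous, and \eqref{tailint} follows.
\end{proof}

\begin{proposition}\label{unit}
There is an absolute constant $\varepsilon_0\in(0,1)$ with the following property. If $U$ is dissipative on $[0,3]$, $\|U(t)\|\le A$ on $[0,3]$, and $(1+\ka)A\le\varepsilon_0$, then $\|e^{|D|}U(3)\|\le CA$.
\end{proposition}

\begin{proof}
\emph{Step 1. Algebraic decay in frequency.} Let $s_j=2(1-4^{-j})$. We prove by induction on $j\ge0$ that
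\begin{equation}\label{induct}
h(2^j,t)\le8^{-j}A\qquad\text{for }s_j\le t\le3 .
\end{equation}
The case $j=0$ is clear. Let $j\ge1$ and assume \eqref{induct} for all smaller indices. For $t\ge s_{j-1}$, the Cauchy--Schwarz inequality on dyadic shells gives
\[
\int_{|\xi|\le2^j}|\hat U(\xi,t)|\,d\xi\le CA+C\sum_{i=0}^{j-1}2^{3i/2}h(2^i,t)\le CA,
\]
with $C$ independent of $j$. Hence, for $t\ge s_{j-1}$,
\[
h(2^j,t)\le h(2^{j-1},t)\le8^{1-j}A,\qquad Q(2^j,t)\le CA\,h(2^{j-1},t)\le CA\cdot8^{1-j}A .
\]
Apply Lemma \ref{tail} with $\la=2^j$ and $s=s_{j-1}$. Since $4^j(s_j-s_{j-1})=6$, we obtain for $t\ge s_j$
\[
h(2^j,t)^2\le(e^{-6}+C\varepsilon_0^2)\,(8^{1-j}A)^2 .
\]
For small $\varepsilon_0$ we have $e^{-6}+C\varepsilon_0^2\le\frac1{64}$, and the induction closes. As $s_j<2$ and $h$ is nonincreasing in $\la$, it follows that
\begin{equation}\label{alg}
h(\la,t)\le64A(1+\la)^{-3}\qquad(\la\ge0,\ 2\le t\le3).
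\end{equation}

\emph{Step 2. Exponential decay in frequency.} For integers $k\ge4$ define
\[
\Phi(\la,t)=(1+\la)^{-3}e^{-\la(t-2)},\qquad M_k=\sup_{0\le\la\le k,\ 2\le t\le3}\frac{h(\la,t)}{\Phi(\la,t)} .
\]
By \eqref{alg}, $M_4\le C_0A$ with $C_0=64e^4$. For $k\le\la\le k+1$ we have $h(\la,t)\le h(k,t)$ and $\Phi(k,t)\le8e\,\Phi(\la,t)$. Thus
\begin{equation}\label{jump}
M_{k+1}\le8eM_k .
\end{equation}
Let $4\le\la\le k$ and $2\le t\le3$. For $|\xi|\le\la$,
\[
h\big(\max\{\la-|\xi|,\la/2\},t\big)\le8M_k\Phi(\la,t)\,e^{|\xi|(t-2)} .
\]
The Cauchy--Schwarz inequality on the shells $i<|\xi|\le i+1$ gives
\[
\int_{|\xi|\le\la}e^{|\xi|(t-2)}|\hat U(\xi,t)|\,d\xi\le C\sum_{i=0}^{k-1}e^{(i+1)(t-2)}(1+i)h(i,t)\le CM_k\sum_{i\ge0}(1+i)^{-2}.
\]
So $Q(\la,t)\le CM_k^2\Phi(\la,t)$. Because $\la^2-2\la\ge\la^2/2$, we also have
\[
\la^2\int_2^te^{-\la^2(t-t')}\Phi(\la,t')^2\,dt'\le2\Phi(\la,t)^2,\qquad e^{-\la^2(t-2)}\le e^{-2\la(t-2)} .
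\]
Lemma \ref{tail} with $s=2$, together with \eqref{alg}, now yields
\begin{equation}\label{quad}
M_k\le C_0A+C(1+\ka)M_k^2\qquad(k\ge4).
\end{equation}
Suppose $M_k\le2C_0A$. Then $M_{k+1}\le16eC_0A$ by \eqref{jump}. Inserting this into \eqref{quad} at index $k+1$, we find
\[
M_{k+1}\le C_0A+C(16eC_0)^2\varepsilon_0A\le2C_0A
\]
if $\varepsilon_0$ is small. Hence $M_k\le2C_0A$ for all $k$. Finally,
\[
\|e^{|D|}U(3)\|^2\le\sum_{i\ge0}e^{2(i+1)}h(i,3)^2\le CA^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{eventual}]
Let $U$ be dissipative on $[s,t]$ with $\|U\|\le A$ there, and put $\ell=\sqrt{(t-s)/3}$. The field
\[
\tilde U(x,t')=\ell\,U(\ell x,s+\ell^2t')
\]
is dissipative on $[0,3]$, with Hall coefficient $\ka/\ell$ and cutoff $\ell n$. Its $L^2$ norm is at most $\ell^{-1/2}A$. Proposition \ref{unit} applies when $(\ell^{-1/2}+\ka\ell^{-3/2})A\le\varepsilon_0$. With $C_*=3(2/\varepsilon_0)^4$ we conclude that
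\begin{equation}\label{scaled}
\big\|e^{\sqrt{(t-s)/3}\,|D|}U(t)\big\|\le CA\quad\text{whenever}\quad t-s\ge C_*\big(A^4+(\ka A)^{4/3}\big).
\end{equation}

Take $s=0$ and $A=\|U_0\|$. This proves \eqref{gevrey} for Leray--Hopf solutions. It also proves \eqref{gevrey} for each $U^n$, uniformly in $n$, and hence for Friedrichs solutions by weak lower semicontinuity. In both cases $U$ is bounded in every $H^m$ on $[T_*,\infty)$, and by the equation so are all its time derivatives. This proves (i).

In particular, $U$ satisfies the energy equality on $[T_*,\infty)$. For $t\ge2T_*$ we may therefore use \eqref{scaled} with $s=t/2$ and $A=\|U(t/2)\|\le\|U_0\|$. This gives
\[
\|D^bU(t)\|\le C_b\,t^{-b/2}\|U(t/2)\| .
\]
Lemma \ref{split} now yields \eqref{temporal} for $p=2$, and the Gagliardo--Nirenberg inequality yields it for $p>2$. The values of $\gamma$ stated in (ii) follow from $|\hat U_0|\le C$ and from \eqref{moment}, respectively.
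\end{proof}

\section{The weighted estimates for $B$ and $\om$}\label{sec:w}

In this section and the next, $U$ is as in Theorem \ref{main}. The fields $B$ and $\om$ satisfy, in the sense of distributions,
\begin{equation}\label{Bom}
\p_tB-\Delta B=\nabla\times\big((u-\ka J)\times B\big),\qquad
\p_t\om-\Delta\om=\nabla\times(u\times\om+J\times B).
\end{equation}
We first carry the localization of the data across the interval $(0,T_*)$, on which singularities may occur.

\begin{lemma}\label{local}
For every $N$ we have $\langle x\rangle^N(B,\om)(T_*)\in L^2$. If $|B_0|+|\om_0|\le Ce^{-c|x|^2}$, then $e^{c'|x|^2}(B,\om)(T_*)\in L^2$ for some $c'>0$.
\end{lemma}

\begin{proof}
Let $f$ be $B$ or $\om$, and write its equation as $\p_tf-\Delta f=\nabla\times F$. Then $f\in L^2(\R^3\times(0,T_*))$, and \eqref{H} implies $F\in L^2(\{|x|>R\}\times(0,T_*))$. Let $\zeta$ be smooth, with $\zeta=0$ for $|x|\le R$ and $\zeta=1$ for $|x|\ge R+1$. Then
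\[
(\p_t-\Delta)(\zeta f)=\nabla\times(\zeta F)-\nabla\zeta\times F-2\sum_j\p_j(f\p_j\zeta)+f\Delta\zeta\in L^2(0,T_*;H^{-1}),
\]
and $\zeta f(0)\in L^2$. By uniqueness for the heat equation, $\zeta f\in C([0,T_*];L^2)\cap L^2H^1$ and $\p_t(\zeta f)\in L^2H^{-1}$. So we may test the equation with $\phi^2f$, for any bounded Lipschitz function $\phi(x)\ge0$ supported in $\{|x|\ge R+1\}$:
\[
\frac12\frac d{dt}\|\phi f\|^2+\|\phi\nabla f\|^2=-2\int\phi\,(\nabla\phi\cdot\nabla f)\cdot f+\int F\cdot\big(\phi^2\nabla\times f+2\phi\nabla\phi\times f\big).
\]
For $f=B$, the Hall term drops out of $F\cdot(\nabla\times f)$ because $(J\times B)\cdot J=0$, and $|F|\le C(|B|+|\nabla B|)$ on the support of $\phi$. For $f=\om$, we have $|F|\le C(|\om|+|\nabla B|)$ there. Young's inequality gives
\begin{align*}
\frac d{dt}\|\phi B\|^2+\|\phi\nabla B\|^2&\le C\int(\phi^2+|\nabla\phi|^2)|B|^2,\\
\frac d{dt}\|\phi\om\|^2&\le C\int(\phi^2+|\nabla\phi|^2)|\om|^2+C_2\|\phi\nabla B\|^2,
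\end{align*}
with constants independent of $\phi$.

Choose $\phi=\chi e^\psi$, where $\chi=\min\{1,(|x|-R-1)_+\}$, and $\psi\ge0$ is bounded with $|\nabla\psi|\le L$. Then $|\nabla\phi|\le L\phi+e^\psi\mathbf 1_{\{|x|\le R+2\}}$. Apply Gronwall's inequality to $C_2\|\phi B\|^2+\|\phi\om\|^2$, using $U\in L^2(0,T_*;H^1)$. We obtain
\begin{equation}\label{davies}
\|\chi e^\psi(B,\om)(T_*)\|^2\le Ce^{CL^2}\Big(\|e^\psi(B_0,\om_0)\|^2+\sup_{|x|\le R+2}e^{2\psi}\Big),
\end{equation}
with $C$ independent of $\psi$. By monotone convergence, the boundedness of $\psi$ can be dropped.

Recall that $(B,\om)(T_*)\in L^2$ by Theorem \ref{eventual}. The choice $\psi=N\log(1+|x|)$ then proves the first assertion. For Gaussian data, the choice $\psi=L|x|$ gives $\|e^{L|x|}(B,\om)(T_*)\|\le Ce^{C_3L^2}$ for all $L\ge0$. Taking $L=r/(2C_3)$ we get
\[
\|(B,\om)(T_*)\|_{L^2(|x|>r)}\le Ce^{-r^2/(4C_3)}\qquad(r\ge0),
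\]
which proves the second.
\end{proof}

Put $t_1=0$ if $U$ is a global smooth solution, and $t_1=T_*$ otherwise. In both cases $U$ is smooth on $[t_1,\infty)$, and the conclusions of Lemma \ref{local} hold at time $t_1$. Fix $t_0\ge1$ and set
\[
\tau=t+t_0,\qquad Z=(B,\sqrt\tau\,\om).
\]
By Theorem \ref{eventual} with $\gamma=\frac54$, for $t\ge t_1$ and all $b$,
\begin{equation}\label{unw}
\|D^bZ\|\le C\tau^{-\frac54-\frac b2},\qquad g:=\|u\|_{L^\infty}+(\ka+\sqrt\tau)\|J\|_{L^\infty}\le C\tau^{-2}.
\end{equation}

\begin{theorem}\label{weighted}
For each $0<\theta<1$ there is $N_0$ with the following property. Let $\Psi\in C^1[0,\infty)$ satisfy
\[
\Psi(0)=0,\qquad0\le\Psi'(r)\le\frac{\theta r}2,\qquad\liminf_{r\to\infty}r\Psi'(r)>N_0 .
\]
Put $\psi(x,t)=\Psi(|x|/\sqrt\tau)$ and $Y(t)=\|e^\psi Z(t)\|^2$. If $Y(t_1)<\infty$, then $Y(t)\le C\tau^{-5/2}$ for all $t\ge t_1$.
\end{theorem}

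\begin{proof}
By \eqref{Bom},
\[
\p_tZ-\Delta Z=(\nabla\times F_1,\nabla\times F_2)+\frac1{2\tau}(0,\sqrt\tau\,\om),\qquad|F_1|+|F_2|\le Cg|Z| .
\]
Let $\psi_k=\min\{\psi,k\}$, which is bounded and Lipschitz, and let $Y_k=\|e^{\psi_k}Z\|^2$. Integration by parts gives
\begin{align*}
\frac12Y_k'\le\int e^{2\psi_k}\Big[&\Big(\p_t\psi_k+\frac1{2\tau}\Big)|Z|^2-|\nabla Z|^2+2|\nabla\psi_k||Z||\nabla Z|\\
&+Cg|Z|\big(|\nabla Z|+|\nabla\psi_k||Z|\big)\Big]dx .
\end{align*}
Since $\theta^{-1/2}>1$ and $g^2\le C/\tau$, Young's inequality leads to
\[
\frac12Y_k'\le\int e^{2\psi_k}\Big(\p_t\psi_k+\theta^{-1/2}|\nabla\psi_k|^2+\frac{C_1}\tau\Big)|Z|^2\,dx,
\]
where $C_1$ is independent of $\Psi$ and $k$. With $r=|x|/\sqrt\tau$ we have $\p_t\psi=-r\Psi'(r)/(2\tau)$ and $|\nabla\psi|^2\le\theta r\Psi'(r)/(2\tau)$. Hence, with $c_\theta=(1-\sqrt\theta)/2$,
\begin{equation}\label{Yk}
\frac12Y_k'\le\frac1\tau\int e^{2\psi_k}\big(C_1-c_\theta\,r\Psi'(r)\mathbf 1_{\{\psi<k\}}\big)|Z|^2\,dx .
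\end{equation}
Discarding the negative term, applying Gronwall's inequality and letting $k\to\infty$, we see that $Y$ is locally bounded on $[t_1,\infty)$.

Now take $N_0=(C_1+2)/c_\theta$, and choose $r_0$ so that $r\Psi'(r)\ge N_0$ for $r\ge r_0$. Then \eqref{Yk} gives
\[
\frac12Y_k'+\frac2\tau Y_k\le\frac{C_1+2}\tau\Big(e^{2\Psi(r_0)}\|Z\|^2+\int_{\{\psi\ge k\}}e^{2\psi}|Z|^2\,dx\Big).
\]
Multiply by $2\tau^4$, integrate from $t_1$ to $t$, and let $k\to\infty$. The last term disappears by dominated convergence. Using \eqref{unw} we arrive at $\tau^4Y(t)\le C+C\tau^{3/2}$.
\end{proof}

We use two families of weights. For $N$ large, the function
\begin{equation}\label{poly}
\Psi(r)=\frac N2\log\Big(1+\frac{r^2}{4N}\Big)
\end{equation}
satisfies the hypotheses with $\theta=\frac12$. Indeed $\Psi'(r)=Nr/(4N+r^2)\le r/4$ and $r\Psi'(r)\to N$. Here $e^{\Psi(r)}$ is comparable to $\langle r\rangle^N$, and we take $t_0=1$. For Gaussian data we take
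\begin{equation}\label{gw}
\Psi(r)=\theta r^2/4,\qquad0<\theta<1,
\end{equation}
with $t_0\ge1$ so large that $1/(4t_0)\le c'$. In both cases $Y(t_1)<\infty$ by Lemma \ref{local}.

\section{The weighted estimates for higher order derivatives and for $u$}\label{sec:high}

Introduce the rescaled fields
\[
(u^\sharp,B^\sharp)(y,t)=\tau^2(u,B)(\sqrt\tau\,y,t),\qquad\om^\sharp=\nabla_y\times u^\sharp,\qquad Z^\sharp=(B^\sharp,\om^\sharp).
\]
Then $Z^\sharp(y,t)=\tau^2Z(\sqrt\tau\,y,t)$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. The magnetic field and the vorticity.} Let $\Psi$ be one of the weights \eqref{poly}, \eqref{gw}. By \eqref{unw} and Theorem \ref{weighted}, uniformly in $t\ge t_1$,
\[
\|Z^\sharp\|_{H^m}\le C_m\quad\text{for all }m,\qquad\|e^{\Psi(|y|)}Z^\sharp\|\le C .
\]
Let $\mathcal O$ be the unit ball centered at $y$, let $m>b+2$, and put $\delta=(b+2)/m$. Sobolev embedding and interpolation on $\mathcal O$ give
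\[
|D^bZ^\sharp(y,t)|\le C\|Z^\sharp\|_{H^{b+2}(\mathcal O)}\le C\|Z^\sharp\|_{L^2(\mathcal O)}^{1-\delta}\|Z^\sharp\|_{H^m(\mathcal O)}^{\delta}\le Ce^{-(1-\delta)\Psi((|y|-1)_+)} .
\]
The number $\delta$ can be taken as small as we like. The weights \eqref{poly} therefore show that
\begin{equation}\label{bddS}
\{Z^\sharp(\cdot,t):t\ge t_1\}\ \text{ is bounded in }\cS,
\end{equation}
which is \eqref{pB}. To obtain \eqref{gauss} for a given $\theta\in(0,1)$, use \eqref{gw} with some $\theta'\in(\theta,1)$, and choose $\delta$ so that $(1-\delta)\theta'>\theta$.

\emph{Step 2. The velocity.} From now on $t_0=1$. The velocity component of $\cN$ contains only one derivative. So \eqref{duhamel} and \eqref{moment} give
\[
|\hat u(\xi,t)|\le C|\xi|\Big(1+\int_0^\infty\|U\|^2\,ds\Big)\le C|\xi| .
\]
Hence $\widehat{\om^\sharp}(\eta,t)=O(|\eta|^2)$ as $\eta\to0$. Since $u^\sharp=\nabla\times(-\Delta)^{-1}\om^\sharp$, Lemma \ref{biot} with $k=2$ and \eqref{bddS} give
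\[
|D^bu^\sharp(y,t)|\le C\langle y\rangle^{-4-b}\qquad(t\ge t_1).
\]
This is \eqref{pu}.

\emph{Step 3. The weighted norms.} A change of variables gives
\begin{equation}\label{scalenorm}
\||x|^aD^bu(t)\|_{L^p}=\tau^{-\sigma}\||y|^aD^bu^\sharp(t)\|_{L^p}.
\end{equation}
The same identity holds for $B$, and for $\om$ with $\sigma+\frac12$ in place of $\sigma$. The function $|y|^a\langle y\rangle^{-4-b}$ belongs to $L^p$ in the range stated in \eqref{wu}. So \eqref{wu} and \eqref{wB} follow from Steps 1 and 2.
\end{proof}

\section{Asymptotic profiles and optimality}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Step 1. Convergence in $H^m$.} This step does not use \eqref{H}. Let $\tau=1+t$ and $U^\sharp=(u^\sharp,B^\sharp)$, so that $\widehat{U^\sharp}(\eta,t)=\tau^{1/2}\hat U(\eta/\sqrt\tau,t)$. We have $\int_0^\infty\|U\|^2ds<\infty$. Thus \eqref{duhamel}, \eqref{Nbound} and \eqref{moment} give $|\widehat{U^\sharp}(\eta,t)|\le C(|\eta|+|\eta|^2)$.

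Fix $\eta\ne0$ and let $t\to\infty$. The Hall term contributes $O(\tau^{-1/2})$. For each fixed $s$ we have $e^{-(t-s)|\eta|^2/\tau}\to e^{-|\eta|^2}$. Also, the Fourier transforms of $u\times B$ and $u\otimes u-B\otimes B$ at $(\eta/\sqrt\tau,s)$ tend to the integrals of these functions, and are bounded by $C\|U(s)\|^2$. By dominated convergence and \eqref{moment},
\[
\widehat{B^\sharp}\to e^{-|\eta|^2}\,i\eta\times\bm=\hat\cB,\qquad
\widehat{u^\sharp}\to e^{-|\eta|^2}\big(i\eta\times\bn-i\,\mathbb P(\eta)K\eta\big)=\hat\cU,
\]
where $\mathbb P(\eta)=I-\eta\otimes\eta/|\eta|^2$. By \eqref{temporal}, $U^\sharp$ is bounded in every $H^m$ for large $t$. Hence the convergence holds in every $H^m$.

\emph{Step 2. Proof of (i) and (iii).} Assume \eqref{H}. By Step 1 and \eqref{bddS}, $(B^\sharp,\om^\sharp)\to(\cB,\Omega)$ in $\cS$. Lemma \ref{biot}, applied to $\om^\sharp-\Omega$ with $k=2$, gives
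\[
\sup_y\,\langle y\rangle^{4+b}|D^b(u^\sharp-\cU)|\to0 .
\]
The limits in (i) follow from \eqref{scalenorm}.

An $L^2$ function whose derivatives of order $b$ all vanish is zero, so a limit vanishes only if the corresponding profile does. Clearly $\cB=0$ only if $\bm=0$, and $\Omega=0$ only if $\cU=0$. If $\cU=0$, then
\[
\frac{\eta\cdot K\eta}{|\eta|^2}\,\eta=K\eta-\eta\times\bn\qquad(\eta\ne0).
\]
The right side is then a linear map for which every vector is an eigenvector, so it is scalar. Since $K$ is symmetric, it follows that $\bn=0$ and $K$ is scalar. This proves (i).

If \eqref{gauss} held with $\theta=1$ and $b=0$, letting $t\to\infty$ would give $|\cB(y)|\le Ce^{-|y|^2/4}$. But $\cB(y)=-\frac12G(y)\,y\times\bm$, so $\bm=0$. This proves (iii).

\emph{Step 3. Proof of (ii).} Fix $t\ge T_*$, and let $\cU_t$ be defined as $\cU$ with $K(t)$ in place of $K$. By \eqref{duhamel}, \eqref{moment} and dominated convergence,
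\[
\hat u(\xi,t)-\hat\cU_t(\xi)=o(|\xi|)\qquad(\xi\to0).
\]
The curl of $u(t)-\cU_t$ belongs to $\cS$. Its Fourier transform is $o(|\xi|^2)$, and therefore $O(|\xi|^3)$. Lemma \ref{biot} with $k=3$ gives $D^b(u(t)-\cU_t)=O(|x|^{-5-b})$. Moreover,
\[
\cU_t=\nabla G\times\bn-K(t)\nabla G-\nabla\sum_{j,k}K_{jk}(t)\p_j\p_k(-\Delta)^{-1}G,\qquad(-\Delta)^{-1}G=\frac{\operatorname{erf}(|x|/2)}{4\pi|x|}.
\]
Consequently, as $|x|\to\infty$,
\[
D^bu(x,t)=-D^b\nabla H(x)+O(|x|^{-5-b}),\qquad H(x)=\frac{3\,x\cdot K(t)x-|x|^2\operatorname{tr}K(t)}{4\pi|x|^5}.
\]
If $K(t)$ is not scalar, then $H$ is a nonzero homogeneous function of degree $-3$. It is not a polynomial, so $D^b\nabla H$ is a nonzero homogeneous function of degree $-4-b$. Thus $|D^bu(x,t)|\ge c|x|^{-4-b}$ for large $x$ in some open cone, and (ii) follows.

\emph{Step 4. An example.} Let $V_0=(0,\nabla G\times e_3)$ and $U_0=\varepsilon V_0$. For small $\varepsilon>0$ there is a global smooth solution $U$, by the small data theorem of \cite{cdl} (which is classical when $\ka=0$). Lemma \ref{split} with $T=0$ gives $\|U(t)\|\le C\varepsilon(1+t)^{-5/4}$, with $C$ independent of $\varepsilon$.

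Put $W=\varepsilon^{-1}U-e^{t\Delta}V_0$. The bound just obtained, \eqref{duhamel} and the energy equality give, for each $\la>0$,
\[
\|W(t)\|\le C(1+t)^{-5/4},\qquad\|P_\la W(t)\|\le C_\la\varepsilon,\qquad\int_0^\infty\|(I-P_\la)W\|^2\,dt\le C\la^{-2}.
\]
Hence $W\to0$ in $L^2(\R^3\times(0,\infty))$ as $\varepsilon\to0$. With $\tilde B=e^{t\Delta}(\nabla G\times e_3)$, we obtain
\[
\varepsilon^{-1}\bm\to\frac12\int x\times(\nabla G\times e_3)\,dx=e_3,\qquad\varepsilon^{-2}K\to-\int_0^\infty\!\!\int\tilde B\otimes\tilde B\,dx\,dt .
\]
The last matrix has negative trace, while its $(3,3)$ entry is zero because $\tilde B_3=0$. So it is not scalar. For small $\varepsilon$ we therefore have $\bm\ne0$, the matrix $K$ is not scalar, and neither is $K(t)$ for large $t$.
\end{proof}

\end{document}
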